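\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\bfk{{\mathbf k}}\def\calP{{\mathcal P}}\def\bbZ{{\mathbb Z}}
\def\Syz{{\mathcal S}}\def\ot{\otimes}\def\pa{\partial}\def\eps{\varepsilon}
\def\Ass{{\mathcal A}{\it ss}}\def\tildeAss{\widetilde{\Ass}{}}

\title[Koszul operads with one $n$-ary operation]{Koszul operads with one $n$-ary operation: the cyclic and the PBW cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider operads generated by one $n$-ary operation of any degree, subject to
any quadratic identities that keep the variables in order. For every $n$ we decide
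which of the cyclic ones are Koszul. Apart from the two trivial cases, these are
the twisted totally and partially associative operads that satisfy one sign
condition. We also list all operads, cyclic or not, that have a quadratic
Gr\"obner basis. For $n\leq 7$ and a single identity, no other operad is Koszul.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

An $n$-ary operation can be composed with itself in $n$ ways, and each subspace
$R\subset\bfk^n$ of linear relations among these composites defines a quadratic
operad. Markl and Remm~\cite{MR} studied four families of totally and partially
associative operads, for which $R$ is a particular hyperplane or line, and found
their Koszul members for $n\leq 7$. Dotsenko, Markl and Remm~\cite{DMR} proved
that the answer is the same for all $n$. In this article $R$ is allowed to vary.

{\em Section~\ref{s1}\/} describes the Koszul complex in terms of forests and
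matrices. {\em Section~\ref{s2}\/} introduces cyclic and recurrent spaces of
relations. The cyclic ones cover the four families and, more generally, every
quadratic cyclic or anticyclic non-$\Sigma$ operad on one generator. In
{\em Section~\ref{s3}\/} we compute their syzygies of weight three, using the
rotational symmetry of the graphs called galgalim in~\cite{MR}.

The main result, Theorem~\ref{main}, is in {\em Section~\ref{s4}\/}. It classifies
the Koszul operads with a cyclic space of relations, for all $n$, all degrees and
any number of relations. The theorems of~\cite{MR} and~\cite{DMR} are special
cases, and the proof is independent of theirs. Theorem~\ref{rec} shows that, among
recurrences of a given order $r\leq (n+2)/4$, all but finitely many give
non-Koszul operads.

In {\em Section~\ref{s5}\/} no condition is put on $R$. Theorem~\ref{pbw} lists all
operads with a quadratic Gr\"obner basis, and Corollary~\ref{small} finds all
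Koszul operads with $n\leq 7$ and with $1$ or $n-1$ relations. We have not been
able to decide whether Theorem~\ref{pbw} lists {\em all\/} Koszul operads on one
generator. {\em Section~\ref{s6}\/} discusses this question and connects it with
Thompson's group $F$.

Among related works, Hoffbeck~\cite{H} proved the Koszulness of totally
associative operads of degree~$0$ by his PBW criterion. The rank of the cubic
consequences of a general $R$ was studied by computer in~\cite[Chapter~10]{BD} for
$n=3$ and in~\cite{BS} for $n=4$. Our obstruction to Koszulness imitates the
classical argument that a nonzero socle prevents a minimal free resolution from
stopping.

\medskip\noindent
{\bf Conventions.} The ground field $\bfk$ has characteristic zero, although the
proofs of the three theorems use only that it is not two. Operads are
non-$\Sigma$. Their symmetrizations, which are the operads of~\cite{MR}, are Koszul
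exactly when they are. Our general reference is~\cite{LV}. The generator $\mu$ has
arity $n\geq 2$ and degree $d$, and we put
\[
m:=n-1,\qquad \eps:=(-1)^d .
\]
The standard basis of $\bfk^n$ is $e_0,\dots,e_m$, and $R^\perp$ refers to the dot
product. Intervals $[a,b]$ consist of integers. The {\em weight\/} of a monomial is
the number of copies of $\mu$ in it.

\section{The Koszul complex in terms of forests}\label{s1}

For a subspace $R\subset\bfk^n$ of dimension $r$ put
\[
\calP(R,d):=\Gamma(\mu)\Big/\Big(\sum_{i=0}^m c_i\,\mu\circ_{i+1}\mu\ ;\ c\in R\Big).
\]
Its Koszul dual is, up to operadic suspension, $\calP(R^\perp,-d-1)$. Koszulness is
preserved by duality and by suspension, and it depends only on the parity of $d$,
see~\cite[Sections~1 and~4]{MR}. Hence
\begin{equation}\label{dual}
\calP(R,d)\ \mbox{ is Koszul if and only if }\ \calP(R^\perp,d+1)\ \mbox{ is.}
\end{equation}

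Write $\calP=\calP(R,d)$ and $M_b:=\calP^{\ot b}$. This is the free right
$\calP$-module on one generator of arity $b$, and it is spanned by planar forests
with $b$ roots. If $W\in M_b$ has $a$ leaves and $W'\in M_a$, grafting gives a
product $WW'\in M_b$. The weight one part of $M_b$ has the basis
$\mu_0,\dots,\mu_{b-1}$, where $\mu_i:=1^{\ot i}\ot\mu\ot1^{\ot b-i-1}$. The
relations in weight two are
\begin{equation}\label{rel}
\mu_j\mu_i=\eps\,\mu_i\mu_{j+m}\quad (i<j),\qquad\qquad
\sum_{k=0}^m c_k\,\mu_i\mu_{i+k}=0\quad (c\in R).
\end{equation}
For a sequence $c$ we write $D_c:=\sum_{i=0}^{b-1}c_i\mu_i\in M_b$, the number $b$
being determined by the context.

We define a complex of free right modules
\begin{equation}\label{lin}
\cdots\stackrel{\pa_3}\longrightarrow N_2\ot M_{3m+1}
\stackrel{\pa_2}\longrightarrow N_1\ot M_{2m+1}
\stackrel{\pa_1}\longrightarrow N_0\ot M_{m+1}
\stackrel{\pa_0}\longrightarrow M_1\longrightarrow\bfk\longrightarrow0
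\end{equation}
inductively. Let $N_0:=\bfk$ and $\pa_0(W):=\mu W$. Let $N_{k+1}$ be the weight one
part of $\ker\pa_k$, and $\pa_{k+1}(X\ot W):=XW$. Thus $N_1=R$ and
$\pa_1(c\ot W)=D_cW$.

\begin{fact}\label{exact}
If $\calP$ is Koszul, then~\eqref{lin} is exact.
\end{fact}

Indeed, the Koszul complex of a Koszul operad resolves $\bfk$ by free right
modules~\cite[Sections~6.6 and~7.4]{LV}, and its differentials are matrices with
entries of weight one. Exactness identifies the generators of each term with the
weight one part of the preceding kernel, so this resolution is~\eqref{lin}.

Write an element of weight one in $R\ot M_{2m+1}$ as
$\sum_{j=0}^{2m}\alpha_j\ot\mu_j$, and let $X(a,j)$ be the $a$th coordinate of
$\alpha_j$. By~\eqref{rel}, $N_2$ is the space $\Syz=\Syz(R,d)$ of matrices $X$ on
$[0,m]\times[0,2m]$ such that
\begin{itemize}
\item[(S1)] every column of $X$ belongs to $R$,
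\item[(S2)] $\big(X(a,a),\dots,X(a,a+m)\big)\in R$ for $0\leq a\leq m$, and
\item[(S3)] $X(j,i)=-\eps X(i,j+m)$ for $0\leq i<j\leq m$.
\end{itemize}
We call these matrices {\em syzygies\/}. They are the linear dependences among the
$r(3n-1)$ consequences of weight three of the relations. There are $n(3n-1)/2$
trees of weight three, so the weight three part of $\calP$ satisfies
\begin{equation}\label{count}
\dim\calP(3m+1)-\frac{s(3s-1)}2=\dim\Syz-\frac{r(3r-1)}2,\qquad s:=n-r.
\end{equation}
If $X(a,j)$ is read as the value of a functional on $\mu\mu_a\mu_j$, then
(S1)--(S3) also say that
\begin{equation}\label{sdual}
\Syz(R,d)\ \mbox{ is the linear dual of }\ \calP(R^\perp,d+1)(3m+1).
\end{equation}

The next statement is the positivity test of~\cite{MR}, written for $r$ relations.

\begin{proposition}\label{gk}
If $\Syz=0$ and $n^2<4r(2n-1)$, then $\calP$ is not Koszul.
\end{proposition}

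\begin{proof}
Suppose it is. By Fact~\ref{exact}, the series $g(t)=\sum_a\dim\calP(a)\,t^a$
satisfies $\varphi(g(t))=t$, where $\varphi(t)=t-t^n+rt^{2n-1}$. The inequality
implies that $\varphi'>0$ on the real line, so $g$ continues analytically along the
whole positive axis. Its coefficients are non-negative, so $g$ is entire by
Pringsheim's theorem. The equation $\varphi(g(t))=t$ bounds its growth and makes
it a polynomial. This is impossible because $\deg\varphi>1$.
\end{proof}

\section{Cyclic and recurrent identities}\label{s2}

\begin{definition}
Let $\kappa\in\bfk^\times$. A subspace $R\subset\bfk^n$ is $\kappa$-cyclic if it is
invariant under $(c_0,\dots,c_m)\mapsto(c_1,\dots,c_m,\kappa c_0)$. It is cyclic if
it is $\kappa$-cyclic for some $\kappa$.
\end{definition}

Suppose that $\calP(R,d)$ is a cyclic or anticyclic non-$\Sigma$ operad, in the
sense of Getzler and Kapranov~\cite{GeK}. The rotation multiplies $\mu$ by a
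scalar. Up to a common factor, it then sends $\mu\circ_i\mu$ to
$\mu\circ_{i-1}\mu$ for $i\geq2$, and $\mu\circ_1\mu$ to a nonzero multiple of
$\mu\circ_n\mu$. So $R$ is cyclic. Note also that if $R$ is $\kappa$-cyclic, then
$R^\perp$ is $\kappa^{-1}$-cyclic.

For $q\in\bfk^\times$ put $\gamma_q:=(1,q,\dots,q^m)$. Over an algebraically closed
field there are $2^n$ $\kappa$-cyclic subspaces, spanned by the subsets of
$\{\gamma_q;\ q^n=\kappa\}$.

\begin{example}\label{four}{\rm
The operads $t\Ass^n_d$, $t\tildeAss^n_d$, $p\Ass^n_d$ and $p\tildeAss^n_d$
of~\cite{MR} correspond, in this order, to the cyclic spaces
$\gamma_1^\perp$, $\gamma_{(-1)^m}^\perp$, $\bfk\gamma_{(-1)^m}$ and
$\bfk\gamma_1$.}
\end{example}

Let $\tau$ be the shift of two-sided sequences, $(\tau c)_i=c_{i+1}$.

\begin{definition}
Let $f(z)=f_0+\cdots+f_rz^r$, with $f_0f_r\not=0$ and $1\leq r\leq n$, and let
$V:=\ker f(\tau)\subset\bfk^\bbZ$. The space $R$ of restrictions of elements of $V$
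to $[0,m]$ is called recurrent of order $r$.
\end{definition}

An element of $V$ that vanishes at $r$ consecutive places is zero, so we identify
$V$ with $R$. Any $n$ consecutive terms of an element of $V$ form a vector of $R$.
A nonzero $\kappa$-cyclic space is recurrent, with $f$ dividing $z^n-\kappa$,
because $\bfk^n$ is a cyclic module over the twisted rotation. For a general $f$,
the space $R^\perp$ describes the translation-invariant identities
\begin{equation}\label{transl}
\sum_{k=0}^r f_k\,\mu\circ_{i+k}\mu=0,\qquad 1\leq i\leq n-r .
\end{equation}
Total associativity is the case $f(z)=z-1$.

\section{Syzygies and galgalim}\label{s3}

Let $R$ be recurrent of order $r$. We view $V^{\ot k}$ as the space of functions on
$\bbZ^k$ that belong to $V$ in each variable. Put $\theta:=-\eps\tau^m$. Let
$\theta_p$ be the action of $\theta$ on the $p$th factor, and let $s_p$ interchange
the factors $p$ and $p+1$. Define
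\[
A_k:=\{Y\in V^{\ot k};\ s_pY=\theta_{p+1}Y\ \mbox{ for }1\leq p<k\}.
\]
So $A_1=V$, and $A_2$ consists of those $Y\in V\ot V$ that satisfy the equation
of~(S3) for {\em all\/} $i,j\in\bbZ$. Restriction embeds $A_2$ into $\Syz$.

\begin{proposition}\label{stable}
One has $\Syz=A_2$ in each of the following cases:
\begin{itemize}
\item[(a)] $R$ is cyclic and $n\geq 2r$,
\item[(b)] $n\geq4r-2$.
\end{itemize}
\end{proposition}

By (S1) and (S2), a syzygy is a family of $3n-1$ vectors of $R$, one for each
vertex of the galgal $G^n$ of~\cite{MR}. In the proof of~(a) we number these
vertices modulo $3n-1$, so that $j$ is adjacent to $j+n,\dots,j+2n-1$.

\begin{proof}[Proof of (a)]
Let $R$ be $\kappa$-cyclic and $X\in\Syz$. Extend the columns of $X$ to elements of
$V$, so that $X(a+n,j)=\kappa X(a,j)$. Put $\eta:=-\eps\kappa^2$ and define
$v_j\in V$, $j\in\bbZ$, by
\begin{align*}
v_j(k)&:=X(j+1+k,j) &&\mbox{for }0\leq j\leq2m,\\
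v_{2m+1+a}(k)&:=\eta\kappa X(a,a+k) &&\mbox{for }0\leq a,k\leq m,\\
v_{j+3n-1}&:=\eta^2v_j &&\mbox{for all }j.
\end{align*}
We claim that
\begin{equation}\label{wheel}
v_{j+n+k}(m-k)=\eta\,v_j(k)
\end{equation}
for $j\in\bbZ$ and $0\leq k\leq m$. Write $j':=j+n+k$. By the third line of the
definition, the equations for $(j,k)$, $(j+3n-1,k)$ and $(j',m-k)$ are equivalent.
We may therefore assume that $0\leq j<j'\leq 3n-2$, which forces $j\leq 2m$. If
$j'\leq2m$, then (S3) gives $v_j(k)=-\eps X(j,j')$, while
\[
v_{j'}(m-k)=X(j+2n,j')=\kappa^2X(j,j').
\]
If $j'=2m+1+a$ with $0\leq a\leq m$, then $v_j(k)=X(a+n,j)=\kappa X(a,j)$, while
$v_{j'}(m-k)=\eta\kappa X(a,j)$. This proves the claim.

Next we extend~\eqref{wheel} to all $k\in\bbZ$. Let $S$ and $T$ be the shifts of
$j$ and $k$, acting on functions on $\bbZ^2$. The right side of~\eqref{wheel} is
killed by $f(T)$, and the left side by $f(ST^{-1})$. Their difference is thus
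killed by $f(T)\,T^rf(ST^{-1})$. This is a polynomial of degree $2r$ in $T$, whose
extreme coefficients $f_0f_r$ and $f_0f_rS^r$ are invertible. The difference
vanishes for all $j$ at $n\geq2r$ consecutive values of $k$, so it vanishes
identically.

Now put, for $(a,j)\in\bbZ^2$,
\[
Y(a,j):=v_j(a-j-1)=\eta^{-1}v_{a+m}(j-a+n).
\]
The first expression shows that $Y$ extends $X$ and lies in $V$ as a function of
$a$. The second shows that it lies in $V$ as a function of $j$. Finally,
$Y(j,i)+\eps Y(i,j+m)$ is an element of $V\ot V$ which, by~(S3), vanishes for
$0\leq i<r\leq j<2r$. It is therefore zero, and $Y\in A_2$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $X\in\Syz$ have columns $\alpha_j$, and put $J:=[r-1,2m-r+1]$. If
$[t,t+r]\subset J$, then by~(S2) the vector $\sum_kf_k\alpha_{t+k}\in R$ vanishes
on $[t+r-m,t]\cap[0,m]$. This interval has at least $r$ elements because
$n\geq2r$, so the vector is zero. Hence some $Y\in V\ot V$ agrees with $X$ in all
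columns $j\in J$.

By~(S3), $Y(j,i)+\eps Y(i,j+m)$ vanishes for $r-1\leq i<j\leq m-r+1$. Since
$n\geq4r-2$, this region contains the square $[r-1,2r-2]\times[2r-1,3r-2]$, so
$Y\in A_2$.

After subtracting $Y$ we may assume that $\alpha_j=0$ for $j\in J$. For $i<r-1$,
condition~(S3) shows that $\alpha_i$ vanishes on $[r-1,2r-2]$, so $\alpha_i=0$. For
$j>m-r+1$ it then shows that $\alpha_{j+m}$ vanishes on $[0,r-1]$. Thus $X=0$.
\end{proof}

The syzygies now determine the whole complex~\eqref{lin}.

\begin{lemma}\label{all}
If $\Syz=A_2$, then $N_k=A_k$ for all $k\geq1$, and $\pa_k$ is the restriction of
the map
\[
c^1\ot\cdots\ot c^k\ot W\longmapsto c^1\ot\cdots\ot c^{k-1}\ot D_{c^k}W .
\]
\end{lemma}

\begin{proof}
Let $b\geq n$ and consider the map $V\ot M_{b+m}\to M_b$, $c\ot W\mapsto D_cW$. We
first show that the weight one part of its kernel is $A_2$, embedded by
$c\ot c'\mapsto c\ot D_{c'}$.

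By~\eqref{rel}, this part consists of the matrices with columns
$\alpha_0,\dots,\alpha_{b+m-1}\in V$ that satisfy (S2) for $0\leq a<b$ and (S3) for
$0\leq i<j<b$. It contains $A_2$. Conversely, let $X$ be such a matrix. For each
$t\in[0,b-n]$ the translate $X(a+t,j+t)$ is a syzygy. As $A_2$ is invariant under
these translations, $X$ agrees in the columns $[t,t+2m]$ with some $Y_t\in A_2$.
Consecutive $Y_t$ share $2m\geq r$ columns, so they are all equal.

The lemma holds for $k=1$. If it holds for $k$, the above with $b=km+1$ gives
\[
N_{k+1}=(A_k\ot V)\cap(V^{\ot k-1}\ot A_2)=A_{k+1},
\]
together with the stated form of $\pa_{k+1}$.
\end{proof}

\section{Koszulness -- the cyclic case}\label{s4}

\begin{theorem}\label{main}
Let $n\geq2$, $d\in\bbZ$, and let $R\subset\bfk^n$ be cyclic. The operad
$\calP(R,d)$ is Koszul if and only if it occurs in the following table, for some
$q\in\bfk^\times$.
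\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|c|}
\hline
R&\mbox{\rm identities}&\mbox{\rm condition}\\ \hline\hline
0&\mbox{\rm none}&\mbox{\rm none}\\ \hline
\bfk\gamma_q&\sum_{i=1}^nq^{i-1}\mu\circ_i\mu=0&q^{n-1}=(-1)^{d+1}\\ \hline
\gamma_q^\perp&\mu\circ_{i+1}\mu=q\,\mu\circ_i\mu,\ 1\leq i<n&q^{n-1}=(-1)^d\\ \hline
\bfk^n&\mu\circ_i\mu=0,\ 1\leq i\leq n&\mbox{\rm none}\\ \hline
\end{array}
\]
In particular, every quadratic Koszul non-$\Sigma$ operad on one generator that
admits a cyclic or anticyclic structure is in the table.
\end{theorem}

For the spaces of Example~\ref{four} this is the classification of~\cite{MR}
and~\cite{DMR}. The same method applies beyond the cyclic case.

\begin{theorem}\label{rec}
Let $R$ be recurrent of order $r$, with polynomial $f$, and let $n\geq4r-2$. If
$\calP(R,d)$ is Koszul, then $f$ divides $z^{n-1}+(-1)^d$. Dually, if the
identities~\eqref{transl} for an operation of degree $d$ define a Koszul operad,
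then $f$ divides $z^{n-1}-(-1)^d$.
\end{theorem}

Both theorems will follow from Proposition~\ref{key}, which needs two lemmas. In
all three statements $R$ is recurrent of order $r$. The first lemma supplies cycles
in~\eqref{lin}.

\begin{lemma}\label{socle}
For each $b\geq1$ there is a nonzero $W\in M_{b+m}$ such that $D_cW=0$ in $M_b$ for
all $c\in V$.
\end{lemma}

\begin{proof}
For $E\subset[0,a-1]$ let $\mu_E\in M_a$ be the tensor product with $\mu$ at the
places in $E$ and $1$ elsewhere. These elements are linearly independent. For
$c\in V$ we have
\[
\mu_ED_c=\sum_{j\in[0,a-1]\setminus E}
\eps^{\#\{i\in E;\,i>j\}}\ c_{j+m\cdot\#\{i\in E;\,i<j\}}\ \mu_{E\cup\{j\}}.
\]
Indeed, the $n$ terms in which the new vertex is grafted on a given old one have
consecutive terms of $c$ as coefficients, up to a common sign, so they add up to
zero.

The coefficients in this formula do not involve $a$. Hence, for
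$c^1,\dots,c^k\in V$, the product $D_{c^1}\cdots D_{c^k}\in M_a$ equals
$\sum\phi(E)\mu_E$, where $E$ runs over the $k$-element subsets of $[0,a-1]$ and
$\phi$ does not depend on $a$. So the product vanishes if $k>a$, and if it vanishes
in $M_{b+m}$, then it vanishes in $M_b$.

Let $W$ be a nonzero product of maximal length in $M_{b+m}$. For every $c\in V$,
the word obtained by prefixing $D_c$ to it vanishes in $M_{b+m}$ by maximality. So
it vanishes in $M_b$, where it equals $D_cW$.
\end{proof}

The second lemma controls the boundaries. Put $V_\pm:=\ker(\theta\mp1)\subset V$.

\begin{lemma}\label{large}
If $k>\max(r,2)$, then $A_k\subset V_+^{\ot k}$.
\end{lemma}

\begin{proof}
For $Y\in A_k$ and $1\leq p<k$ we have
\begin{equation}\label{twist}
Y=s_ps_pY=s_p\theta_{p+1}Y=\theta_ps_pY=\theta_p\theta_{p+1}Y.
\end{equation}
Apply $s_2$ to $\theta_1\theta_2Y=Y$ and use $s_2Y=\theta_3Y$. This gives
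$\theta_1\theta_3Y=Y$, so $\theta_2Y=\theta_3Y=\theta_1^{-1}Y$. Then~\eqref{twist}
implies that $\theta_1^2Y=Y$ and that $\theta_pY=\theta_1Y$ for all $p$.

Therefore $Y=Y_++Y_-$, where $Y_\pm:=\frac12(1\pm\theta_1)Y\in V_\pm^{\ot k}$, and
$s_pY=Y_+-Y_-$ for all $p$. The tensor $Y_-$ is thus antisymmetric. It vanishes
because $k>\dim V$.
\end{proof}

\begin{proposition}\label{key}
If $\Syz=A_2$ and $\calP(R,d)$ is Koszul, then $\tau^m=-\eps$ on $V$.
\end{proposition}

\begin{proof}
Suppose that $V\not=V_+$. By Lemma~\ref{large}, there is a largest $k\geq1$ such
that $A_k\not\subset V_+^{\ot k}$. Choose $Y\in A_k\setminus V_+^{\ot k}$, and take
$W$ from Lemma~\ref{socle} with $b=km+1$. By Lemma~\ref{all}, $Y\ot W$ is a cycle
in~\eqref{lin}.

Since $A_{k+1}\subset V_+^{\ot k+1}$, the image of $\pa_{k+1}$ lies in
$V_+^{\ot k}\ot M_{(k+1)m+1}$, and this subspace does not contain $Y\ot W$.
So~\eqref{lin} is not exact, contrary to Fact~\ref{exact}.
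\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The operads in the table have quadratic Gr\"obner bases by Theorem~\ref{pbw} below,
so they are Koszul. For the two middle rows one takes $h=1$ and $Z=\emptyset$
there. The proof of that theorem uses only Section~\ref{s1}.

Conversely, let $\calP(R,d)$ be Koszul. The table and the class of cyclic spaces
are invariant under $(R,d)\mapsto(R^\perp,d+1)$. By~\eqref{dual} we may thus assume
that $1\leq r\leq n/2$. Propositions~\ref{stable}(a) and~\ref{key} give
$\tau^m=-\eps$ on $V$. Since also $\tau^{m+1}=\kappa$, the shift acts on $V$ as the
scalar $q=-\eps\kappa$. So $R=\bfk\gamma_q$ and $q^m=-\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rec}]
Up to a scalar, $f$ is the minimal polynomial of $\tau$ on $V$. The first claim
therefore follows from Propositions~\ref{stable}(b) and~\ref{key}. The second
follows from the first and~\eqref{dual}.
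\end{proof}

\section{Operads with a PBW basis}\label{s5}

In this section $R$ is arbitrary. An operad is {\em PBW\/} if it has a quadratic
Gr\"obner basis for some admissible order. PBW operads are Koszul~\cite{H},
\cite[Chapter~8]{LV}. For $Z\subset[0,m]$, let $\bfk^Z$ be the span of the $e_z$
with $z\in Z$.

\begin{theorem}\label{pbw}
The operad $\calP(R,d)$ is PBW if and only if either $R=\bfk^Z$ for some
$Z\subset[0,m]$, or $R=R'\oplus\bfk^Z$ is of the following form. There are a
factorization $m=h\ell$ and a vector $w=\sum_{k=0}^\ell q^ke_{kh}$,
$q\in\bfk^\times$, such that $Z$ is the intersection of $[0,m]$ with a union of
nonzero residue classes modulo $h$, and
\begin{itemize}
\item[(a)] $R'=\bfk w$ and $q^\ell=(-1)^{d+1}$, or
\item[(b)] $R'=w^\perp\cap\bfk^{\{0,h,2h,\dots,m\}}$ and $q^\ell=(-1)^d$.
\end{itemize}
\end{theorem}

For any admissible order, exactly $s(3s-1)/2$ trees of weight three avoid the
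leading terms of $R$. By the diamond lemma~\cite{BD}, the operad is PBW if and only
if these trees are linearly independent in it. By~\eqref{count}, this means that
\begin{equation}\label{max}
\dim\Syz=r(3r-1)/2 .
\end{equation}
By~\eqref{sdual}, the PBW property is invariant under
$(R,d)\mapsto(R^\perp,d+1)$. It is also invariant under the reflection
$e_i\mapsto e_{m-i}$, which acts on syzygies by $X(a,j)\mapsto X(m-a,2m-j)$.

The {\em pivot\/} of a nonzero vector is the index of its first nonzero coordinate.
Let $I$ be the set of pivots of vectors of $R$, so $\#I=r$. By~(S3), a syzygy is
determined by its entries at the positions $(a,j)$ with $a\leq j$. We order these
positions lexicographically. The {\em pivot positions\/} are
\[
(a,a+b)\ \mbox{ with }a,b\in I,\qquad\mbox{and}\qquad
(a,b+m)\ \mbox{ with }a,b\in I,\ a<b .
\]
There are $r(3r-1)/2$ of them.

\begin{lemma}\label{first}
The first nonzero entry of a nonzero syzygy is at a pivot position. Consequently,
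$\calP(R,d)$ is PBW if and only if the entries of a syzygy at the pivot positions
can be prescribed arbitrarily.
\end{lemma}

\begin{proof}
Let the first nonzero entry be at $(a,j)$. The $j$th column has pivot $a$, so
$a\in I$. If $j\leq a+m$, then $j-a\in I$ by~(S2). If $j=b+m$ with $b>a$, then
by~(S3) the $a$th column has pivot $b$. The second claim follows from~\eqref{max}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pbw}, sufficiency]
Duality interchanges (a) and (b), so we need only treat $R=\bfk^Z$ and case~(a).
For each pivot position we give a syzygy whose first nonzero entry is there.
Entries that are neither specified nor forced by~(S3) are zero.

For $z\in Z$ and $u\in R$ put $X(z,z+b):=u_b$, $0\leq b\leq m$. For $z<z'$ in $Z$
put $X(z,z'+m):=1$. These syzygies settle the case $R=\bfk^Z$.

In case~(a) we have $I=\{0\}\cup Z$, and the remaining positions are $(0,0)$,
$(0,z)$ and $(0,z+m)$ for $z\in Z$. Extend $w$ by $w_{j+m}:=-\eps w_j$. Since
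$q^\ell=-\eps$, the extension satisfies $w_{j+h}=qw_j$. So $X(i,j):=w_iw_j$ is a
syzygy, and it starts at $(0,0)$.

For $j\in\{z,z+m\}$, let the $j$th column be $w$. The entries forced by~(S3) lie in
row $z$, outside the range of~(S2), so the other columns are multiples of $e_z$.
The nonzero vectors in~(S2) are $w_ie_{j-i}$ with $h$ dividing $i$, and $j-i\in Z$.
We obtain a syzygy that starts at $(0,j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pbw}, necessity]
Let $\calP(R,d)$ be PBW. Put $Z:=\{i;\ e_i\in R\}$, and let $R'$ consist of the
vectors of $R$ that vanish on $Z$. Then $R=R'\oplus\bfk^Z$. Assume that
$R'\not=0$. Let $a$ be the largest pivot in $R'$, and let $c\in R'$ be the unique
vector with pivot $a$ and $c_a=1$. Call $\sigma>0$ a {\em step\/} if
$c_{a+\sigma}\not=0$. Steps exist because $a\notin Z$. Let $h$ be the least one.

\smallskip\noindent
{\em Shifting relations.}
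Take $u\in R$ and scalars $t_z$ for $z\in Z$, $z>a$. By Lemma~\ref{first}, there is
a syzygy $X$ that vanishes in the rows $i<a$ and whose row $\lambda_j:=X(a,j)$
satisfies
\[
\lambda_{a+b}=u_b\quad(0\leq b\leq m),\qquad \lambda_{z+m}=t_z .
\]
Outside $Z$, each column of $X$ is then proportional to $c$, that is,
$X(i,j)=c_i\lambda_j$ for $i\notin Z$. So~(S3) gives
$c_j\lambda_i=-\eps c_i\lambda_{j+m}$ for $i<j$ outside $Z$. Taking $i=a$, we get
\begin{equation}\label{tail}
\lambda_{j+m}=-\eps c_ju_0\qquad\mbox{for } a<j\leq m,\ j\notin Z.
\end{equation}
Let $\sigma$ be a step. Taking $i=a+b$ and $j=a+\sigma$, we get
\begin{equation}\label{head}
u_b=c_{a+b}\,u_0\qquad\mbox{for } 0<b<\sigma,\ a+b\notin Z.
\end{equation}
Finally, (S2) for the row $a+\sigma$ says that
\begin{equation}\label{shift}
(u_\sigma,\dots,u_m,\lambda_{a+m+1},\dots,\lambda_{a+m+\sigma})\in R.
\end{equation}
Below, all $t_z$ are zero unless we say otherwise.

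\smallskip\noindent
{\em The set $Z$ is periodic.}
Fix a step $\sigma$ and put $Z':=\{z\in Z;\ a<z<a+\sigma\}$. We have four
implications.
\begin{itemize}
\item[--] If $z\in Z$ and $z\geq\sigma$, then $z-\sigma\in Z$,
by~\eqref{shift} with $u=e_z$.
\item[--] If $z\in Z$ and $0<z<\sigma$, then $a+z\in Z'$,
by~\eqref{head} with $u=e_z$.
\item[--] If $z\in Z'$, then $z+m-a-\sigma\in Z$,
by~\eqref{shift} with $u=0$ and $t_z=1$.
\item[--] If $0\in Z$, then $m\in Z$. Indeed, \eqref{head} with $u=e_0$ shows that
$c_{a+b}=0$ for $0<b<\sigma$, so the vector in~\eqref{shift} is
$-\eps c_{a+\sigma}e_m$.
\end{itemize}
They define a map of the disjoint union $Z\sqcup Z'$ to itself. The first, third
and fourth rules take values in the disjoint intervals $[0,m-\sigma]$,
$[m-\sigma+1,m-1]$ and $\{m\}$. The map is thus injective, hence bijective.
Therefore
\begin{align}
b\in Z&\iff b+\sigma\in Z &&\mbox{for }0\leq b\leq m-\sigma,\label{per}\\
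b\in Z&\iff a+b\in Z &&\mbox{for }0<b<\sigma.\label{per2}
\end{align}

\smallskip\noindent
{\em The pivots in $R'$.}
Let $u\in R'$ have pivot $b>0$. If $b<\sigma$, then $a+b\notin Z$ by~\eqref{per2},
and~\eqref{head} gives the contradiction $u_b=0$. So $b\geq\sigma$.
By~\eqref{shift} and~\eqref{per}, the translate of $u$ by $\sigma$ places to the
left belongs to $R'$. Repeating this, we see that every pivot in $R'$ is divisible
by every step.

It follows that the pivots in $R'$ are $0,h,2h,\dots,a$, and that the corresponding
translates of $c$ form a basis of $R'$. In particular, the $0$th coordinate does
not vanish on $R'$. By reflection, neither does the $m$th, so $c_m\not=0$ and
$m\notin Z$. By~\eqref{per}, $Z$ is cut out by a union of nonzero classes
modulo~$h$.

\smallskip\noindent
{\em The case $a=0$.}
Here $R'=\bfk c$. For $u=c$ and $\sigma=h$, the vector in~\eqref{shift} is
\[
(c_h,\dots,c_m,0,\dots,0,-\eps c_h).
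\]
It vanishes on $Z$, so it equals $qc$ with $q:=c_h$. Thus $c_{b+h}=qc_b$ for
$b\leq m-h$, and $c_m=-\eps$. Since $c_b=0$ for $0<b<h$, we are in case~(a).

\smallskip\noindent
{\em The case $a>0$.}
Now $h$ is a pivot in $R'$, so it is divisible by every step and is the only step.
Hence $c=e_a-q^{-1}e_{a+h}$ for some $q$, and $a+h=m$. So $R'$ is the space
in~(b), and it remains to find $q^\ell$. For $u=e_0-q^{-1}e_h$, the vector
in~\eqref{shift} is $-q^{-1}(e_0-\eps e_m)$. It must be orthogonal to $w$, so
$q^\ell=\eps$.
\end{proof}

\begin{corollary}\label{small}
{\rm (i)} Let $n\leq7$, and let $R$ be any line or hyperplane. Then $\calP(R,d)$ is
Koszul if and only if it is listed in Theorem~\ref{pbw}.

{\rm (ii)} Let $\bfk$ be algebraically closed and $\min(r,n-r)>n^2/(8n-4)$. Then
$\calP(R,d)$ is not Koszul for $R$ in a dense open subset of the Grassmannian of
$r$-planes. For $n\leq 7$ this applies whenever $0<r<n$.
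\end{corollary}

\begin{proof}
By~\eqref{dual} we may assume that $r\leq n/2$. In~(i) we then have $r=1$. If the
operad is not PBW, then $\Syz=0$ by Lemma~\ref{first}. Since $n^2<4(2n-1)$ for
$2\leq n\leq7$, Proposition~\ref{gk} applies.

For~(ii), note that the condition $\Syz=0$ is open. By Proposition~\ref{gk}, it
suffices to find one $R$ that satisfies it. Take an $r$-dimensional $\kappa$-cyclic
$R$ with $\kappa^{2m}\not=1$. Then $(\theta_1\theta_2)^n=\kappa^{2m}$ on $V\ot V$,
so $A_2=0$ by~\eqref{twist}. Hence $\Syz=0$ by Proposition~\ref{stable}(a).
\end{proof}

\section{Open problems}\label{s6}

The main remaining question is whether every Koszul operad $\calP(R,d)$ is listed
in Theorem~\ref{pbw}. We have proved this for all cyclic $R$, and for all lines and
hyperplanes when $n\leq7$. Our results do not cover non-cyclic planes for $n=4$, or
a generic line for $n\geq8$.

A counterexample with a single identity of the following kind would settle the
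amenability problem for Thompson's group $F$.

\begin{proposition}
Let $d$ be even, and let $g\geq2$ divide $m$. Let $c\in\bfk^n$ have at least two
nonzero coordinates, all with indices congruent to $1$ modulo $g$. If
$\calP(\bfk c,d)$ is Koszul, then $F$ is not amenable.
\end{proposition}

\begin{proof}
By Theorem~\ref{pbw} and Lemma~\ref{first}, $\Syz=0$. So Koszulness forces the
multiplication $D_c:M_{2m+1}\to M_{m+1}$ to be injective.

Call a forest {\em special\/} if it is a product of factors $\mu_j$ with
$j\equiv2$ modulo $g$. With inputs numbered from $0$, each of its internal edges
enters an input divisible by $g$. Special forests thus occur in no consequence of
the relation, and are linearly independent in $M_{2m+1}$. Discarding the roots and
leaves whose numbers are not congruent to $2$ identifies them with $(m/g+1)$-ary
forests. Their group of right fractions is the generalized Thompson group
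$F_{m/g+1}$, which embeds in $F$ by~\cite{BCS}.

Suppose that $F$ is amenable. The group algebra of an orderable amenable group is
an Ore domain, by Tamari's theorem~\cite{T}. Clearing denominators, we find that
the combinations of special forests
\[
E_b:=\sum_kc_k\mu_{b+k}\in M_{2m+1},\qquad c_b\not=0,
\]
have a nonzero common right multiple $W$. Since $\mu_bE_b=0$ by~\eqref{rel}, we get
$D_cW=0$, a contradiction.
\end{proof}

A second problem concerns the finitely many recurrences of each order $r\geq2$ that
Theorem~\ref{rec} leaves undecided. The simplest is
$\mu\circ_{i+2}\mu=\mu\circ_i\mu$ for all $i$, with $d$ even and $n\geq 7$ odd. This
operad is not PBW, and the obstruction of Proposition~\ref{key} vanishes for it. We
do not know whether it is Koszul for large $n$.

\end{document}
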